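\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Chebyshev's bias without the Ramanujan--Petersson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devin proved, without the Riemann Hypothesis, that the prime number race attached to an $L$-function has a limiting logarithmic distribution, provided that the local roots satisfy the Ramanujan--Petersson conjecture. We remove this assumption for every cuspidal automorphic representation of $GL(n)$ over $\mathbf Q$ with $n\le 8$. The distribution exists unconditionally, with the same mean, variance and tail bound. For arbitrary $n$, a weak form of the Lindel\"of hypothesis for Rankin--Selberg twists suffices. In particular, under the Generalized Riemann Hypothesis the Ramanujan--Petersson conjecture is not needed in any degree.
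\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Chebyshev observed that primes congruent to $3$ modulo $4$ tend to outnumber primes congruent to $1$. Rubinstein and Sarnak \cite{RS} made this quantitative: under the Generalized Riemann Hypothesis (GRH), the normalized difference has a limiting logarithmic distribution, whose mean is displaced by the squares of primes. Following a suggestion of Sarnak, Fiorilli \cite{Fi} studied the analogous race for an elliptic curve, and obtained the distribution without GRH.

For an automorphic $L$-function $L(\pi,s)$ there are two general results, each resting on a major conjecture. Akbary, Ng and Shahabi \cite[Cor.~1.5]{ANS} assume GRH and treat the sum over all prime powers, in which the bias due to squares does not appear. Devin \cite[Th.~2.1, Th.~3.4]{De} treats $\sum_{p\le x}\lambda_\pi(p)$ without GRH, but assumes the Ramanujan--Petersson conjecture (RP). Later work has weakened or avoided linear independence hypotheses on the zeros \cite{MN,De2,Ha}. As far as we know, RP has remained a hypothesis for races on $GL(n)$; see for instance \cite[Th.~4.2]{She}. It is open already for Maass forms.

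In this paper we prove Devin's theorem with no unproved hypothesis for all cuspidal representations of $GL(n)$, $n\le8$. The difficulty is that the race takes place at the scale $x^{1/2}$, while the known bounds for the local roots allow the prime powers to contribute much more. Even Jiang's proof of Hypothesis H \cite{Ji} only bounds the cubes by $x^{2/3-\delta}$, and the squares by $x^{3/4-\delta}$, for a small $\delta>0$.

We first give a criterion for the existence of the distribution that uses only the continuation of a Dirichlet series, and no bound for its coefficients. All even prime powers are then accounted for by the second moment $L$-function of \cite{Co,De}. Using the power sieve as in \cite{Ji}, we show that for $n\le8$ the odd powers reduce to the exterior cube $L$-function on $\re(s)\ge 3/2$. We control this function through Eisenstein series on $E_6$, $E_7$ and $E_8$.

\subsection{Setting}\label{Sec_setting}

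For an Euler product $L(f,s)=\prod_p\prod_{j=1}^n(1-\alpha_j(p)p^{-s})^{-1}$ we write
\[
\lambda_f(p)=\sum_{j=1}^n\alpha_j(p),\qquad L(f^{(2)},s)=\prod_p\prod_{j=1}^n\bigl(1-\alpha_j(p)^2p^{-s}\bigr)^{-1}.
\]
The order of a meromorphic function $F$ at $\rho$ is denoted by $m(F,\rho)$; it is negative at a pole. We abbreviate $m(L(f,\cdot),\rho)$ to $m(f,\rho)$.

An \emph{analytic $L$-function} \cite[Def.~1.1]{De} is an Euler product with three properties. It satisfies RP, which we take to include $|\alpha_j(p)|\le1$ at ramified primes. Its completion has order $1$, has poles at most at $0$ and $1$, and satisfies the usual functional equation. Finally, $L(f^{(2)},s)$ is meromorphic near $\re(s)\ge1$, with no zero or pole there except possibly at $s=1$.

By a \emph{cuspidal representation} of $GL(n)$ we mean an irreducible cuspidal automorphic representation $\pi$ of $GL_n(\mathbf A_{\mathbf Q})$, $n\ge2$, normalized so that its central character $\omega$ has finite order. Its complex conjugate is the contragredient $\tilde\pi$.

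\begin{defi}
A number $\kappa\ge0$ is \emph{admissible} for $\pi$ if there is $B$ such that
\[
L\bigl(\pi\times(\tilde\pi\otimes\chi),\tfrac12+it\bigr)\ll_\pi q^{\kappa}(1+|t|)^B
\]
for all real $t$ and all primitive characters $\chi$ of modulus $q>1$ coprime to the conductor of $\pi$.
\end{defi}

Every $\kappa>n^2/4$ is admissible by convexity. Every $\kappa>0$ is admissible under the Lindel\"of hypothesis for these twists, hence under GRH.

Let $\mathcal S$ be a finite set of analytic $L$-functions and cuspidal representations, stable under conjugation, and let $a_f\in\mathbf C$ satisfy $a_{\bar f}=\overline{a_f}$. Put
\[
\beta=\sup\{\re(\rho): L(f,\rho)=0\text{ for some }f\in\mathcal S\}\in[\tfrac12,1],
\]
\[
E_{\mathcal S}(x)=\frac{\log x}{x^\beta}\sum_{f\in\mathcal S}a_f\Bigl(\sum_{p\le x}\lambda_f(p)+m(f,1)\operatorname{Li}(x)\Bigr),
\qquad
M(\gamma)=\sum_{f\in\mathcal S}a_f\,m(f,\beta+i\gamma).
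\]
If $\beta=1$ we set $M(0)=0$, since the contribution of $s=1$ has been subtracted. A probability measure $\mu$ is the \emph{limiting logarithmic distribution} of $E_{\mathcal S}$ if
$\frac1Y\int_2^Yg(E_{\mathcal S}(e^y))\,dy\to\int g\,d\mu$ for every bounded Lipschitz function $g$.

\section{Statement of the results}

\subsection{Limiting distribution}

\begin{theo}\label{Th_main}
Suppose that each $f\in\mathcal S$ is one of the following:
\begin{enumerate}
\item[(a)] an analytic $L$-function;
\item[(b)] any cuspidal representation of $GL(n)$ with $n\le8$;
\item[(c)] a cuspidal representation of $GL(n)$, $n$ arbitrary, with an admissible $\kappa$ such that $\beta>\frac23-\frac1{4+8\kappa}$.
\end{enumerate}
Then $E_{\mathcal S}$ has a limiting logarithmic distribution $\mu_{\mathcal S}$. Its mean and variance are
\[
m_{\mathcal S}=\delta_{\beta=1/2}\sum_{f\in\mathcal S}a_f\,m(f^{(2)},1)-\frac{M(0)}{\beta}
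\qquad\text{and}\qquad
2\sum_{\gamma>0}\frac{|M(\gamma)|^2}{\beta^2+\gamma^2},
\]
and there is $C>0$ such that $\mu_{\mathcal S}(\mathbf R\setminus[-A,A])\ll\exp(-C\sqrt A)$.
\end{theo}

\begin{Rk}
\begin{enumerate}
\item Case (a) alone is \cite[Th.~2.1]{De}. Case (b) involves no hypothesis.
\item The inequality in (c) holds whenever some $\kappa<1/4$ is admissible. So under the Lindel\"of hypothesis, or under GRH, the theorem holds in every degree without RP. It also holds unconditionally in degree $n$ if $\beta>\frac23-\frac1{2n^2+4}$.
\item We do not obtain an unconditional theorem for all $n\ge9$. Remark~\ref{Rk_nine} describes the obstacle.
\end{enumerate}
\end{Rk}

\subsection{Existence of the bias under an extra hypothesis}

Devin's criterion for the existence of the density \cite[Th.~2.2]{De} extends to our setting.

\begin{cor}\label{Cor_density}
Let $\mathcal S$ be as in Theorem~\ref{Th_main} and let $\Gamma=\{\gamma>0:M(\gamma)\ne0\}$. Suppose that $\Gamma$ has a finite non-empty subset $\Lambda$ with $\langle\Lambda\rangle_{\mathbf Q}\cap\langle\Gamma\setminus\Lambda\rangle_{\mathbf Q}=\{0\}$. Then $\mu_{\mathcal S}$ has no atoms, and $\{x\ge2:E_{\mathcal S}(x)\ge0\}$ has a logarithmic density.
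\end{cor}

\section{Applications to prime number races}

We first remove RP from \cite[Th.~3.4]{De} in degree at most $8$.

\begin{theo}\label{Th_selfdual}
Let $\pi$ be a self-dual cuspidal representation of $GL(n)$, $n\le8$. Then $\frac{\log x}{x^\beta}\sum_{p\le x}\lambda_\pi(p)$ has a limiting logarithmic distribution. If $L(\pi,s)$ satisfies the Riemann Hypothesis, the mean is
\[
\varepsilon(\pi)-2m(\pi,\tfrac12)\neq0,
\]
where $\varepsilon(\pi)=1$ if the exterior square $L$-function has a pole at $s=1$, and $\varepsilon(\pi)=-1$ otherwise.
\end{theo}

\begin{proof}
Up to finitely many Euler factors, $L(\pi^{(2)},s)$ is the symmetric square $L$-function divided by the exterior square. Neither vanishes at $s=1$ \cite[Th.~1.1]{Sh2}, and their product $L(\pi\times\pi,s)$ has a simple pole there. Hence $m(\pi^{(2)},1)=\varepsilon(\pi)$.
\end{proof}

The next statement includes an analogue for Maass forms of the correlation race for elliptic curves in \cite[\S3]{De}.

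\begin{theo}
Let $f,g$ be distinct normalized Hecke--Maass cusp forms for $SL_2(\mathbf Z)$, and let $1\le k\le4$. After normalization as above, the sums
\[
\sum_{p\le x}\lambda_f(p^k)\qquad\text{and}\qquad\sum_{p\le x}\lambda_f(p)\lambda_g(p)
\]
have limiting logarithmic distributions. Under the Riemann Hypothesis for the corresponding $L$-functions, the means are $(-1)^{k+1}-2m(\Sym^kf,\frac12)$ and $-1-2m(f\otimes g,\frac12)$.
\end{theo}

\begin{proof}
The lifts $\Sym^kf$ and $f\otimes g$ are automorphic. They are cuspidal because there are no non-trivial self-twists or twist equivalences at level one \cite{GJ,KS1,KS2,Ki2,Ra}. The exterior square $L$-function has no pole in odd degree \cite{Ki1}. For $f$, $\Sym^3f$ and $f\otimes g$ it equals $\zeta(s)$, $\zeta(s)L(\Sym^4f,s)$ and $L(\Sym^2f,s)L(\Sym^2g,s)$ respectively. Now apply Theorem~\ref{Th_selfdual}.
\end{proof}

\section{Proof of Theorem \ref{Th_main}}

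Implied constants may depend on $\mathcal S$, on $(a_f)$, and on any $\epsilon$ that appears in an exponent.

\subsection{Preliminary results on automorphic $L$-functions}

Let $\pi$ be a cuspidal representation of $GL(n)$, and let $\Sigma$ be a sufficiently large finite set of primes containing the ramified ones. For $p\notin\Sigma$ put $t_p=\operatorname{diag}(\alpha_1(p),\dots,\alpha_n(p))$. For a representation $R$ of $GL_n(\mathbf C)$ put
\[
L^\Sigma(R,s)=\prod_{p\notin\Sigma}\det\bigl(1-R(t_p)p^{-s}\bigr)^{-1}.
\]
We use the following known facts.

\begin{enumerate}
\item[(A1)] For all $p$ one has $|\alpha_j(p)|\le p^\theta$ with $\theta=\frac12-\frac1{n^2+1}$ (Luo--Rudnick--Sarnak, M\"uller--Speh). For $p\notin\Sigma$, the matrix $\overline{t_p}$ is conjugate to $t_p^{-1}$. The Dirichlet series $L(\pi\times\tilde\pi,s)$ converges absolutely for $\re(s)>1$. The function $L(\pi,s)$ and the twists in the definition of admissibility are entire, with polynomial growth in vertical strips. See \cite[\S2]{Ji}.
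\item[(A2)] The partial symmetric and exterior square $L$-functions, twisted by any Dirichlet character, are holomorphic for $\re(s)\ge1$, $s\neq1$ \cite{Ta,MS,Ki1}. They do not vanish there, since their product is a Rankin--Selberg $L$-function \cite{JS,Sh1}.
\item[(A3)] Let $R=\Sym^2$ or $\wedge^2$, or let $R=\wedge^3$ with $6\le n\le8$. Then $L^\Sigma(R,s)$ is of Langlands--Shahidi type and is meromorphic on $\mathbf C$. In $\re(s)\ge3/4$ it has finitely many poles, and it is $O(|\im(s)|^B)$ for some $B$ when $|\im(s)|$ is large \cite[Prop.~1]{GL}.
\end{enumerate}

We need one more fact, which is proved in Section~\ref{Sec_cube}.

\begin{prop}\label{Prop_cube}
If $6\le n\le8$, then $L^\Sigma(\wedge^3,s)$ has no zero and no pole in the closed half-plane $\re(s)\ge3/2$.
\end{prop}

\subsection{A criterion for almost periodicity}

\begin{defi}
A function $D$ is \emph{tame} if it is holomorphic for $\re(s)>\beta$, meromorphic on a neighbourhood of $\re(s)\ge\beta$, and
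\begin{equation}\label{Eq_tame}
\int_j^{j+1}|D(\beta+\xi+it)|^2\,dt\ll(1+\xi^{-1})\log^2(|j|+2)
\end{equation}
uniformly for $j\in\mathbf Z$ and $\xi>0$. A Dirichlet series is \emph{negligible} if it converges absolutely at some real point smaller than $\beta$.
\end{defi}

Tame functions form a vector space. By \eqref{Eq_tame}, their poles on $\re(s)=\beta$ are simple. A negligible series is tame and has no such poles.

\begin{lem}\label{Lem_logder}
Let $F$ be the exponential of a Dirichlet series that converges absolutely somewhere. Suppose that $F$ is meromorphic on $\re(s)\ge\sigma_0-\delta$, where $\delta>0$, and is holomorphic and polynomially bounded there for large $|\im(s)|$. Then on the half-strip $\re(s)\ge\sigma_0$, $j\le\im(s)\le j+1$,
\begin{equation}\label{Eq_local}
\frac{F'}{F}(s)\ll\log(|j|+2)+\sum_{\rho\in Z_j}\frac1{|s-\rho|},
\end{equation}
where $Z_j$ is a multiset of $O(\log(|j|+2))$ zeros and poles of $F$ that includes those in the half-strip. If $\sigma_0=\beta$ and $F$ has no zero or pole in $\re(s)>\beta$ other than $s=1$, then $\frac{F'}{F}(s)-\frac{m(F,1)}{s-1}$ is tame.
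\end{lem}

\begin{proof}
Choose $A>\sigma_0$ such that $F$, $1/F$ and $F'/F$ are bounded for $\re(s)\ge A$. For bounded $j$ the estimate follows from meromorphy. For large $|j|$, cover $[\sigma_0,A]\times[j,j+1]$ by $O(1)$ discs of radius $A-\sigma_0+\delta/3$ centred on $\re(s)=A$. On the concentric discs of radius $A-\sigma_0+\delta$ one has $F\ll|j|^B$. Jensen's inequality and Landau's lemma \cite[Lem.~6.1, Lem.~6.3]{MV} give \eqref{Eq_local}.

If $\re(\rho)\le\beta$, then $\int_{\mathbf R}|\beta+\xi+it-\rho|^{-2}dt\le\pi/\xi$. The last assertion follows by Minkowski's inequality.
\end{proof}

\begin{prop}\label{Prop_criterion}
Let $(c_p)$ be a sequence of polynomial growth and let $r\in\mathbf C$. Suppose that
\[
D(s)=\sum_p\frac{c_p\log p}{p^s}+\frac r{s-1}
\]
continues to a tame function. Put
\[
E(x)=\frac{\log x}{x^\beta}\Bigl(\sum_{p\le x}c_p+r\operatorname{Li}(x)\Bigr),\quad
b_\gamma=\frac{\Res_{s=\beta+i\gamma}D(s)}{\beta+i\gamma},\quad
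G_T(y)=\sum_{|\gamma|\le T}b_\gamma e^{i\gamma y}.
\]
Then for $T\ge2$,
\begin{equation}\label{Eq_B2}
\limsup_{Y\to\infty}\frac1Y\int_2^Y|E(e^y)-G_T(y)|^2dy\ll\sum_{|\gamma|>T}|b_\gamma|^2\ll\frac{\log^2T}{T}.
\end{equation}
\end{prop}

\begin{proof}
For $y\ge0$ let $u(y)=e^{-\beta y}\bigl(\sum_{p\le e^y}c_p\log p+r(e^y-1)\bigr)$. For large $\re(z)$, its Laplace transform is $U(z)=D(\beta+z)/(\beta+z)$. By \eqref{Eq_tame}, $U$ lies in the Hardy space $H^2$ of every half-plane $\re(z)>\xi>0$. The Paley--Wiener theorem and the uniqueness of Laplace transforms show that $u(y)e^{-\xi y}$ is square-integrable, with transform $U(\xi+it)$. By Plancherel's formula,
\begin{equation}\label{Eq_Planch}
2\xi\int_0^\infty|u-G_T|^2e^{-2\xi y}dy=\frac\xi\pi\int_{\mathbf R}\Bigl|U(\xi+it)-\sum_{|\gamma|\le T}\frac{b_\gamma}{\xi+i(t-\gamma)}\Bigr|^2dt.
\end{equation}
Take $V>2T$ such that $\pm iV$ are not poles of $U$. For $|t|\le V$ and $\xi\le1$, the expression inside the modulus is
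\[
\sum_{T<|\gamma|<V}\frac{b_\gamma}{\xi+i(t-\gamma)}+O_V(1).
\]
As $\xi\to0$, the contribution of this range therefore tends to $\sum_{T<|\gamma|<V}|b_\gamma|^2$. By \eqref{Eq_tame}, the range $|t|>V$ contributes $O(V^{-1}\log^2V)+O_T(\xi)$. Hence \eqref{Eq_Planch} tends to $\sum_{|\gamma|>T}|b_\gamma|^2$. The same local computation, applied to \eqref{Eq_tame}, gives
\[
\sum_{j\le\gamma\le j+1}|b_\gamma|^2\ll\frac{\log^2(|j|+2)}{1+j^2}.
\]
Taking $\xi=1/(2Y)$ proves \eqref{Eq_B2} with $u(y)$ in place of $E(e^y)$. In particular $\int_0^y|u|^2\ll y$ for $y\geq 2$.

Partial summation gives
\[
E(e^y)=u(y)+y\int_{\log2}^ye^{-\beta(y-v)}u(v)\frac{dv}{v^2}+O(ye^{-\beta y}).
\]
Split the integral at $y/2$ and apply the Cauchy--Schwarz inequality. The middle term is $O(y^{3/2}e^{-\beta y/2}+y^{-1/2})$, so $E(e^y)-u(y)\to0$.
\end{proof}

\subsection{The contribution of prime powers}

Let $\pi\in\mathcal S$ be a cuspidal representation. In this subsection sums over primes omit $\Sigma$. Write $e_k(p)=\tr\wedge^k(t_p)$ for the $k$-th elementary symmetric function of the local roots. The next lemma uses Jiang's application of the power sieve of Heath-Brown and Munshi \cite{Ji}. We give the proof because we need the dependence on $\kappa$.

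\begin{lem}\label{Lem_sieve}
Let $\kappa$ be admissible and let $\eta=1/(2+4\kappa)$. Then
\[
\sum_{p\le P}|e_1(p)|^2\ll P^{1+\epsilon},\qquad\sum_{p\le P}|e_k(p)|^2\ll P^{k(1-\eta)+\epsilon}\quad(k\ge2).
\]
\end{lem}

\begin{proof}
Write $L^\Sigma(\pi\times\tilde\pi,s)=\sum b(m)m^{-s}$. By Cauchy's identity, $b(p^k)$ is the sum of $|s_\mu(t_p)|^2$ over the Schur polynomials of degree $k$. Thus $b(m)\ge0$ and $b(p^k)\ge|e_k(p)|^2$. By (A1), $\sum_{m\le X}b(m)\ll X^{1+\epsilon}$, which gives the first bound.

Let $k\ge2$ and let $Q$ be large. Let $\mathcal Q$ be the set of primes $q\equiv1\pmod k$ in $(Q,2Q]$, and choose a character $\chi_q$ of order $k$ modulo each of them. If $m=p^k$, then $\sum_q\chi_q(m)\ge|\mathcal Q|-1$. Hence
\[
\sum_{p^k\le X}b(p^k)\ll\frac1{|\mathcal Q|^2}\sum_{q,q'\in\mathcal Q}\sum_mb(m)\chi_q\overline{\chi_{q'}}(m)e^{-m/X}.
\]
For $q\ne q'$ the character $\chi=\chi_q\overline{\chi_{q'}}$ is primitive modulo $qq'$, and the inner sum equals
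\[
\frac1{2\pi i}\int_{(1/2)}L^\Sigma\bigl(\pi\times(\tilde\pi\otimes\chi),s\bigr)\Gamma(s)X^s\,ds\ll X^{1/2}Q^{2\kappa}.
\]
The total is $\ll X^{1+\epsilon}Q^{-1}\log Q+X^{1/2}Q^{2\kappa}$. Choose $Q=X^\eta$ and $X=P^k$.
\end{proof}

For a homogeneous symmetric polynomial $W$ of degree $k$ in the local roots, put
\[
[W]=\sum_pW(t_p)(\log p)\,p^{-ks}.
\]
We write $\equiv$ for equality up to a negligible series.

\begin{lem}\label{Lem_powers}
Let $k\ge3$.
\begin{enumerate}
\item If $W$ has degree $k$, then $[W]\equiv c[e_k]$, where $c$ is the coefficient of $e_k$ when $W$ is written as a polynomial in $e_1,\dots,e_n$. (For $k>n$ we have $e_k=0$.)
\item If $k>n/2$, or if $\pi$ satisfies \textup{(c)}, then $[e_k]\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{Lem_sieve} always holds with some $\eta>0$, by convexity.

(1) Consider a monomial $e_{k_1}\cdots e_{k_l}$ of degree $k$ with $l\ge2$. Apply the Cauchy--Schwarz inequality and Lemma~\ref{Lem_sieve} to two factors, and the bound $e_j(p)\ll p^{j\theta}$ to the others. If $l\ge3$ we save a power of $P$ because $\theta<1/2$. If $l=2$ we save a power because some $k_i\ge2$. In both cases
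\[
\sum_{p\le P}|e_{k_1}(p)\cdots e_{k_l}(p)|\ll P^{k/2-\delta}
\]
with $\delta>0$. Since $\beta\ge1/2$, the corresponding series is negligible.

(2) By Lemma~\ref{Lem_sieve},
\begin{equation}\label{Eq_L1}
\sum_{p\le P}|e_j(p)|\ll P^{1/2+j(1-\eta)/2+\epsilon}\qquad(j\ge2).
\end{equation}
So $[e_k]$ converges absolutely for $\re(s)>\frac12+\frac1{2k}-\frac\eta2$. This number is at most $\frac23-\frac\eta2$, which settles case (c).

Now let $n/2<k\le n$ and put $j=n-k\le k-1$. By (A1), $|e_k(p)|=|e_j(p)|$. If $j\ge2$, then \eqref{Eq_L1} gives $\sum_{p\le P}|e_k(p)|\ll P^{k/2-\delta}$. If $j\le1$, this sum is $O(P^{1+\epsilon})$, which suffices since $k\ge3$.
\end{proof}

\subsection{Back to the sum over primes}

\begin{prop}\label{Prop_tame}
For each $f\in\mathcal S$, the function
\[
D_f(s)=\sum_p\frac{\lambda_f(p)\log p}{p^s}+\frac{m(f,1)}{s-1}
\]
is tame. Its residue at $\rho=\beta+i\gamma$ is $-m(f,\rho)\delta_{\rho\ne1}+\frac12m(f^{(2)},1)\delta_{\rho=1/2}$.
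\end{prop}

\begin{proof}
For large $\re(s)$ we have the identity
\begin{equation}\label{Eq_decomp}
\sum_p\frac{\lambda_f(p)\log p}{p^s}=-\frac{L'}{L}(f,s)+\frac{L'}{L}(f^{(2)},2s)-R_f(s),
\end{equation}
where
\[
R_f(s)=\sum_{\substack{k\ge3\\k\text{ odd}}}\sum_p\sum_{j=1}^n\alpha_j(p)^k\frac{\log p}{p^{ks}}.
\]
By Lemma~\ref{Lem_logder}, $-\frac{L'}{L}(f,s)+\frac{m(f,1)}{s-1}$ is tame. It supplies the first term of the residue. It remains to show that $\frac{L'}{L}(f^{(2)},2s)$ is tame with at most a pole at $1/2$, and that $R_f$ is tame with no pole on $\re(s)=\beta$.

In case (a), $R_f$ is negligible. The function $\frac{L'}{L}(f^{(2)},s)=\sum d_mm^{-s}$ has the required continuation by definition, and $d_m\ll\Lambda(m)$. For real $v$ and $0<\xi\le2$, Plancherel's formula gives
\[
\int_{v}^{v+2}\Bigl|\frac{L'}{L}(f^{(2)},1+\xi+it)\Bigr|^2dt\ll\int_0^\infty\Bigl|\sum_{m\le e^y}d_mm^{-iv}\Bigr|^2e^{-2(1+\xi)y}dy\ll\frac1\xi.
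\]
The function is bounded further to the right, so \eqref{Eq_tame} holds.

In cases (b) and (c), the primes of $\Sigma$ contribute negligible series to \eqref{Eq_decomp}, by (A1). Without them, $L(f^{(2)},s)$ equals $L^\Sigma(\Sym^2,s)/L^\Sigma(\wedge^2,s)$. The assertion about the second term follows from (A2), (A3) and Lemma~\ref{Lem_logder}.

By (A1) again, the terms of $R_f$ with $k\ge K$ form a negligible series when $K$ is large enough. Lemma~\ref{Lem_powers} applies to each of the remaining $k$. It shows that $R_f\equiv0$ in case (c), and also when $n\le5$.

If $6\le n\le8$, all symmetric polynomials of degree at least $5$ give negligible series. Since $\tr t_p^3=e_1^3-3e_1e_2+3e_3$, we get $R_f\equiv3[e_3]$. In the same way, in
\[
-\frac{(L^\Sigma)'}{L^\Sigma}(\wedge^3,3s)=\sum_{j\ge1}\sum_{p\notin\Sigma}\tr\wedge^3(t_p^j)\frac{\log p}{p^{3js}}
\]
the terms with $j\ge2$ form a negligible series. Therefore
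\begin{equation}\label{Eq_cube}
R_f(s)\equiv-3\,\frac{(L^\Sigma)'}{L^\Sigma}(\wedge^3,3s).
\end{equation}
By Proposition~\ref{Prop_cube}, (A3) and Lemma~\ref{Lem_logder}, the right side is tame and has no pole in $\re(s)\ge1/2$.
\end{proof}

\begin{Rk}\label{Rk_nine}
The relation \eqref{Eq_cube} between Dirichlet series also holds for $n=9$. Suppose that $n=9$, that $L(\pi,s)$ satisfies the Riemann Hypothesis, and that $\frac{\log x}{\sqrt x}\sum_{p\le x}\lambda_\pi(p)$ has bounded logarithmic mean square, as \eqref{Eq_B2} would imply. Then the left side of \eqref{Eq_decomp} is holomorphic for $\re(s)>1/2$. It follows that $L^\Sigma(\wedge^3,s)$ continues without zeros or poles to $\re(s)>3/2$. The exterior cube of $GL(9)$ lies outside the Langlands--Shahidi method, and we do not know how to prove such a continuation.
\end{Rk}

\subsection{Existence of the distribution, mean and variance}

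\begin{proof}[Proof of Theorem~\ref{Th_main}]
Apply Proposition~\ref{Prop_criterion} to $D=\sum_fa_fD_f$. By Proposition~\ref{Prop_tame},
\[
b_0=m_{\mathcal S},\qquad b_\gamma=-\frac{M(\gamma)}{\beta+i\gamma}\quad(\gamma\ne0),\qquad b_{-\gamma}=\overline{b_\gamma}.
\]
Let $\psi$ be a Haar-distributed character of the discrete group $\mathbf R$. The random variables $\psi(\gamma)$ are orthonormal, so $X_T=\sum_{|\gamma|\le T}b_\gamma\psi(\gamma)$ converges in $L^2$ to a real random variable $X$. It has the stated mean and variance.

By the Kronecker--Weyl theorem (see \cite[\S4.1]{De}), the limiting distribution of $G_T$ is the law of $X_T$. For bounded Lipschitz $g$, the bound \eqref{Eq_B2} then gives
\[
\limsup_{Y\to\infty}\Bigl|\frac1Y\int_2^Yg(E_{\mathcal S}(e^y))\,dy-\mathbb E\,g(X)\Bigr|\ll_g\frac{\log T}{\sqrt T}.
\]
Letting $T\to\infty$ shows that $\mu_{\mathcal S}$ exists and is the law of $X$.

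The tail bound is obtained as in \cite{RS,De}. The zero count in Lemma~\ref{Lem_logder} gives $|X_T|\le c\log^2T$. Hence
\[
\mathbb P\bigl(|X|>c\log^2T+1\bigr)\le\mathbb E|X-X_T|^2\ll T^{-1}\log^2T,
\]
and we take $c\log^2T+1=A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_density}]
Write $X=X'+X''$, where $X'$ consists of the terms with $\pm\gamma\in\Lambda$. The hypothesis makes $X'$ and $X''$ independent. The variable $X'$ is a non-constant trigonometric polynomial on a connected torus, so its level sets have measure zero. Hence $X$ has no atoms, and the portmanteau theorem applies to $[0,\infty)$.
\end{proof}

\section{The exterior cube: proof of Proposition \ref{Prop_cube}}\label{Sec_cube}

Let $6\le n\le8$. We first show that $3/2$ is the only point of $\re(s)\ge3/2$ where a zero or pole could occur. We then exclude both, using Kim's observation \cite{Ki1} that a pole of an Eisenstein series imposes a unitarity condition at every prime.

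\subsection{Eisenstein series}

The roots of $E_8$ can be written in terms of the diagonal characters $\varepsilon_i$ of $GL_8$ as
\[
\varepsilon_i-\varepsilon_j,\qquad\pm\sum_{i\in I}\varepsilon_i\quad(|I|=3\text{ or }6),\qquad\pm\Bigl(\varepsilon_i+\sum_{j=1}^8\varepsilon_j\Bigr).
\]
Those involving only indices at most $n$ form a Levi subsystem of type $E_n$. Let $G$ be the corresponding Levi subgroup of the split group $E_8$, and let $M\subset G$ be the Levi subgroup of type $A_{n-1}$. The centre of $G$ is connected.

This description of the roots gives a homomorphism $\phi:GL_n(\mathbf C)\to\hat M$ and a grading $\hat{\mathfrak g}=\bigoplus_j\hat{\mathfrak g}_j$ with $\hat{\mathfrak g}_0=\hat{\mathfrak m}$. For $j\ge1$, the group $GL_n(\mathbf C)$ acts on $\hat{\mathfrak g}_j$ by
\[
r_1=\wedge^3,\qquad r_2=\wedge^6,\qquad r_3=\mathrm{std}\otimes\det\quad(\text{only when }n=8).
\]
Let $H\in[\hat{\mathfrak g},\hat{\mathfrak g}]$ be the element acting by $j$ on $\hat{\mathfrak g}_j$, and write $L_j(s)=L^\Sigma(r_j,s)$. For $j\ge2$, the function $L_j$ is a Dirichlet $L$-function, a twisted standard $L$-function of $\pi$ or $\tilde\pi$, or a twisted exterior square of $\tilde\pi$. So it has no zero or pole in $\re(s)>1$.

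The map $M\to GL_n$ dual to $\phi$ is an isomorphism on derived groups. Pull back the cusp forms of $\pi$ and choose a globally generic irreducible constituent $\tau$. Its central character has finite order. After enlarging $\Sigma$, its Satake parameter at $p\notin\Sigma$ is $\phi(t_p)$.

Let $\mathcal E(s,\Phi)$ be the Eisenstein series on $G$ induced from $\tau$, with $\Phi$ spherical outside $\Sigma$. We choose conventions so that its Satake parameter at $p$ is $z_p(s)=\phi(t_p)p^{-sH}$. We use two standard facts.

\begin{enumerate}
\item[(E1)] The poles of $\mathcal E$ in $\re(s)>0$ are real and simple, and the residues are square-integrable modulo the centre. Poles occur only if $w\tau\simeq\tau$, where $w$ is the non-trivial element of $N_G(M)/M$. See \cite[Ch.~IV]{MW} and \cite[Prop.~2.1]{Ki1}.
\item[(E2)] The intertwining operator in the constant term of $\mathcal E$, and the Whittaker coefficient of $\mathcal E$, are respectively
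\[
\prod_j\frac{L_j(js)}{L_j(1+js)}\qquad\text{and}\qquad\prod_j\frac1{L_j(1+js)}
\]
times local factors at $\Sigma\cup\{\infty\}$. In either formula, at any given $s$, one can choose $\Phi$ so that the local factors do not vanish. See \cite{Sh1} and \cite[Ch.~6--7]{Sh3}.
\end{enumerate}

Let $J_p(s)$ be the irreducible spherical representation of $G(\mathbf Q_p)$ with parameter $z_p(s)$. Suppose that $\mathcal E$ has a pole at $s_0>0$. Decomposing the residue in the discrete spectrum shows that $J_p(s_0)$ is unitary for every $p\notin\Sigma$. If the residue has a non-zero Whittaker coefficient, then $J_p(s_0)$ is also generic.

\subsection{A mean square estimate}

Write $-\frac{L_1'}{L_1}(s)=\sum_mc_mm^{-s}$, so that $c_{p^j}=\tr\wedge^3(t_p^j)\log p$. The following argument is that of Carlson's classical mean value theorem.

\begin{lem}\label{Lem_Carlson}
The zeros and poles of $L_1$ in $\re(s)>1$ are real and at most $3/2$. Moreover
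\begin{equation}\label{Eq_meansq}
\sum_{m\le X}|c_m|^2\ll X^{2+\epsilon}.
\end{equation}
\end{lem}

\begin{proof}
Let $s$ be non-real. By (E1) and (E2), $L_1(1+s)\neq0$ if $\re(s)>0$, and $L_1(s)/L_1(1+s)$ is holomorphic if $\re(s)>1$. Descending in unit steps from the region of absolute convergence, we see that $L_1$ has no non-real pole in $\re(s)>1$. So its zeros and poles there lie on a bounded real segment, and are finite in number.

Fix $\sigma>1$ different from these points. For $X^2\le t\le2X^2$, move the contour in
\[
\sum_mc_mm^{-it}e^{-m/X}=-\frac1{2\pi i}\int_{(4)}\frac{L_1'}{L_1}(z+it)\Gamma(z)X^z\,dz
\]
to $\re(z)=\sigma$. The residues are $O(1)$, since $\Gamma$ decays exponentially. By (A3) and \eqref{Eq_local}, the new integral is $O(X^\sigma\log X)$. Now use the mean value formula
\[
\int_T^{2T}\Bigl|\sum a_mm^{-it}\Bigr|^2dt=\sum|a_m|^2\bigl(T+O(m)\bigr)
\]
with $T=X^2$ and $a_m=c_me^{-m/X}$. The terms with $m>X^{3/2}$ contribute $O(1)$ to its right side. Hence $\sum_{m\le X}|c_m|^2\ll X^{2\sigma}\log^2X$, which proves \eqref{Eq_meansq}. By the Cauchy--Schwarz inequality, $\sum c_mm^{-s}$ converges absolutely for $\re(s)>3/2$. So $L_1$ has no zero or pole there.
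\end{proof}

\subsection{There is no zero at $3/2$}

Suppose that $L_1(3/2)=0$. By (E1) and (E2), $\mathcal E$ has a simple pole at $s=1/2$ whose residue has a non-zero Whittaker coefficient. Hence $w\tau\simeq\tau$, and $J_p(1/2)$ is generic for every $p\notin\Sigma$. Since $w$ exchanges $\hat{\mathfrak g}_j$ and $\hat{\mathfrak g}_{-j}$, each $r_j(t_p)$ is conjugate to its inverse.

Choose $p\notin\Sigma$ with $\det t_p=\omega(p)=1$. We claim that $r_2(t_p)$ has the eigenvalue $1$.
\begin{itemize}
\item If $n=6$, then $r_2(t_p)=\det t_p=1$.
\item If $n=7$, then $r_2(t_p)$ has odd size and determinant $1$, and is conjugate to its inverse.
\item If $n=8$, the statement for $r_3$ shows that $t_p$ is conjugate to $t_p^{-1}$. So $\alpha_i(p)\alpha_j(p)=1$ for some $i\ne j$, and the other six roots have product $1$.
\end{itemize}
Thus a root of $\hat G$ takes the value $p^{-1}$ on $z_p(1/2)$. But no root takes the value $p^{\pm1}$ on the parameter of a generic irreducible spherical representation \cite{Li}. This is a contradiction.

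\subsection{An inequality for unitary parameters}

Let $\langle\cdot,\cdot\rangle$ be the Killing form of $\mathfrak e_8$, and let $\mathfrak h\subset\mathfrak e_8$ be the Lie algebra of a reductive subgroup. Call $\nu\in\mathfrak h$ \emph{real} if it is semisimple with real eigenvalues on $\mathfrak e_8$. Call a real $\nu$ \emph{unitary for $\mathfrak h$} if the irreducible spherical module with parameter $\nu$ of the graded Hecke algebra of $\mathfrak h$, with equal parameters, is unitary.

The centralizer of $\nu$ has an open orbit on $\{x\in\mathfrak h:[\nu,x]=x\}$. Let $e=e(\nu)$ be a point of this orbit, and complete it to an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ with $[\nu,e^-]=-e^-$. Then $\nu=h/2+\nu'$, where $\nu'$ lies in the centralizer $\mathfrak z$ of the triple in $\mathfrak h$. We use the following results.

\begin{enumerate}
\item[(U1)] Let $u\,p^{-\nu}$ be a Satake parameter for $G$, with compact part $u$ and $\nu$ real. The corresponding spherical representation is unitary if and only if $\nu$ is unitary for the centralizer $\hat{\mathfrak g}^u$ (Barbasch--Moy \cite{BM1,BM2}).
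\item[(U2)] The unitary parameters in a real Cartan subspace form a compact set, and each is Weyl conjugate to its negative. If $e(\nu)=0$, the spherical module is the full principal series. Unitarity is constant in a continuous family of irreducible Hermitian principal series. If the module unitarily induced from a Hermitian module is irreducible and unitary, then the inducing module is unitary. These facts are standard; see \cite{Ba,BC}.
\item[(U3)] If $\nu$ is unitary for $\mathfrak h$ and $e(\nu)$ is not exceptional, then $\nu'$ is unitary for $\mathfrak z$, and $e(\nu')=0$ in $\mathfrak z$. Here $e$ is \emph{exceptional} if one of its simple components lies in a certain list of orbits in $F_4$, $E_7$ and $E_8$. The only orbits of that list for which all eigenvalues of $\ad h$ are at most $3$ are $A_1+\tilde A_1$ in $F_4$ and $4A_1$ in $E_8$. In particular a root vector is never exceptional. This is part of the classification of the spherical unitary dual: see \cite[Th.~1.1]{BC}, together with \cite{Ba,Ci,Mu}.
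\end{enumerate}

\begin{lem}\label{Lem_unitary}
Let $\nu$ be unitary for $\mathfrak h$. Let $K\in\mathfrak h$ be a real element that commutes with $\nu$ and has integer eigenvalues on $\mathfrak h$. Suppose that $e=e(\nu)$ is either zero, or a non-exceptional eigenvector of $\ad K$. Then
\[
\langle\nu,K\rangle\le\langle K,K\rangle.
\]
\end{lem}

\begin{proof}
We use induction on $\dim\mathfrak h$. The case $\mathfrak h=0$ is trivial.

\emph{Case 1: $e\ne0$.} Let $[K,e]=\ell e$, with $\ell\in\mathbf Z$. By the graded Jacobson--Morozov theorem, we can choose the triple so that $h$ commutes with $\nu$ and $K$, and $[K,e^-]=-\ell e^-$. Then $K'=K-\ell h/2$ is a real element of $\mathfrak z$ that commutes with $\nu'$. On $\mathfrak z$ we have $\ad K'=\ad K$, so its eigenvalues there are integers. By invariance of the form, $h=[e,e^-]$ is orthogonal to $\mathfrak z$. By (U3) and the induction hypothesis for $\mathfrak z$,
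\[
\langle\nu,K\rangle=\frac\ell4\langle h,h\rangle+\langle\nu',K'\rangle\le\frac{\ell^2}4\langle h,h\rangle+\langle K',K'\rangle=\langle K,K\rangle.
\]

\emph{Case 2: $e=0$.} Place $\nu$ and $K$ in a real Cartan subspace $\mathfrak a$, with $\nu$ dominant. By (U2) the longest Weyl element $w_0$ sends $\nu$ to $-\nu$. As an involution, $w_0$ is a product of reflections in orthogonal roots. So its $(-1)$-eigenspace $\mathfrak a^-$ is the real Cartan subspace of the derived algebra $\mathfrak l$ of a Levi subalgebra, and the Weyl group of $\mathfrak l$ contains $-1$. The principal series of $\mathfrak l$ at $\nu$ is therefore Hermitian, and by (U2) it is unitary.

Replace $K$ by its orthogonal projection to $\mathfrak a^-$. This preserves $\langle\nu,K\rangle$ and the values of the roots of $\mathfrak l$, and does not increase $\langle K,K\rangle$. If $\mathfrak l\ne\mathfrak h$, we conclude by induction.

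Suppose that $\mathfrak l=\mathfrak h$ and, as we may, that $K\ne0$. Every point of $\mathfrak a$ is then Hermitian. Let $\mathcal C$ be the component containing $\nu$ of the complement of the hyperplanes $\{\alpha=1\}$, where $\alpha$ runs over the roots. By (U2), $\mathcal C$ is bounded and its closure consists of unitary parameters.

For $\nu$ in a dense subset of $\mathcal C$, the ray $\nu+xK$, $x\ge0$, leaves $\mathcal C$ at a point $\nu_1$ that lies on exactly one of these hyperplanes. Then $e(\nu_1)$ is a root vector, so Case 1 gives
\[
\langle\nu,K\rangle\le\langle\nu_1,K\rangle\le\langle K,K\rangle.
\]
By continuity the inequality holds on all of $\mathcal C$.
\end{proof}

\subsection{There is no pole at $3/2$}

Suppose that $L_1$ has a pole at $3/2$. By Lemma~\ref{Lem_Carlson}, all the other $L$-values in the first product of (E2) are finite and non-zero at $s=3/2$. So $\mathcal E$ has a pole there, and $J_p(3/2)$ is unitary for every $p\notin\Sigma$.

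We first choose the prime. By \eqref{Eq_meansq} and Lemma~\ref{Lem_sieve}, all but $O(P^{2/3+\epsilon})$ primes in $(P,2P]$ satisfy
\[
|\lambda_\pi(p)|<p^{1/6}\qquad\text{and}\qquad|\tr\wedge^3(t_p^j)|\le p^{j-1/4}\quad\text{for }1\le j\le\tbinom n3.
\]
Fix a large such prime. The second condition and Newton's identities show that all eigenvalues of $p^{-1}\wedge^3(t_p)$ have modulus less than $1$.

Write $\phi(t_p)=u\,p^{-\nu_0}$, with $u$ compact and $\nu_0$ real. By (U1),
\[
\nu=\tfrac32H+\nu_0
\]
is unitary for $\mathfrak h=\hat{\mathfrak g}^u$. Since $|\det t_p|=1$, the element $\nu_0$ lies in $\mathfrak{sl}_n$, which commutes with $H$. Hence $\langle\nu_0,H\rangle=0$ and
\begin{equation}\label{Eq_contra}
\langle\nu,H\rangle=\tfrac32\langle H,H\rangle.
\end{equation}

We now check the hypotheses of Lemma~\ref{Lem_unitary} with $K=H$. By (A1), the entries of $\nu_0$ lie in $(-\frac12,\frac12)$ and are symmetric about $0$. It follows that the eigenvalues of $\ad\nu_0$ on $\hat{\mathfrak g}_0$, $\hat{\mathfrak g}_{\pm2}$ and $\hat{\mathfrak g}_{\pm3}$ lie in $(-1,1)$. By the choice of $p$, the same holds on $\hat{\mathfrak g}_{\pm1}$. So $\ad\nu$ can have the eigenvalue $1$ only on $\hat{\mathfrak g}_1$, and $e=e(\nu)$ satisfies $[H,e]=e$.

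It remains to see that $e$ is not exceptional when it is non-zero. Choose the triple as in Case 1 above. Then
\[
\nu_0=-\tfrac14h+(\nu-\tfrac12h)-\tfrac32(H-\tfrac12h),
\]
and the last two terms commute with the triple. If $\ad h$ has an eigenvalue $k>0$, then $\ad\nu_0$ therefore has two eigenvalues that differ by $k/2$. This forces $k\le3$. As $\mathfrak h$ is simply laced, (U3) shows that $e$ can be exceptional only if $\mathfrak h=\mathfrak e_8$.

In that case all the $\alpha_j(p)$ have the same argument, so $|\alpha_j(p)|\le|\lambda_\pi(p)|<p^{1/6}$. The entries of $\nu_0$ then lie in $(-\frac16,\frac16)$, and every eigenvalue of $\ad\nu$ on $\hat{\mathfrak g}_1$ exceeds $1$. This gives $e=0$.

Lemma~\ref{Lem_unitary} therefore applies and gives $\langle\nu,H\rangle\le\langle H,H\rangle$, contradicting \eqref{Eq_contra}. This proves Proposition~\ref{Prop_cube}, and completes the proof of Theorem~\ref{Th_main}. \qed

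\end{document}
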